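\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title[Finite configurations on Weyl curves]{Finite configurations on the Weyl curve of a symmetric operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple symmetric operator is determined up to unitary equivalence by the congruence class of its Weyl curve. We prove that, for finite deficiency indices, it is already determined by the congruence classes of the \emph{$k$-point configurations} on this curve, where $k=\lfloor 2\log_2 n\rfloor+3$ and $n$ is the smaller index. The points may be confined to any set of uniqueness for bounded holomorphic functions. If the indices are equal and the operator has a real point of regular type, for instance if it is entire or semibounded, then $\lceil\log_2 n+3/2\rceil$ points from an open set suffice. Both numbers are optimal when $n$ is a power of two, and neither ever exceeds the optimal one by more than one. The first bound also holds for Cowen--Douglas operators of rank $n$.
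\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
The problem of deciding when two symmetric operators are unitarily equivalent is almost as old as extension theory. Self-adjoint summands are handled by multiplicity theory, so only simple operators matter. For these, Liv\v{s}ic \cite{Liv} discovered that a single analytic function holds the answer. Later versions use $Q$-functions or Weyl functions \cite{KL,DM,BHS}. Recently Wang \cite{Wang} gave this result a coordinate-free form, valid for all nonzero deficiency indices $(n_+,n_-)$. The deficiency subspaces of $T$ trace out a holomorphic curve $W_T$, the \emph{Weyl curve}, in the Hermitian symmetric space of type $I_{n_+,n_-}$. Wang's main theorem says that $T\mapsto W_T$ induces a bijection between unitary equivalence classes of simple symmetric operators and congruence classes of holomorphic maps from the upper half plane $\C_+$ to this space.

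The criterion asks for \emph{one} motion that matches the two curves at \emph{all} points. We ask how far this requirement can be relaxed. Call $T_1$ and $T_2$ \emph{$k$-point congruent} on $\Lambda\subset\C_+$ if their Weyl curves can be matched at any $k$ points of $\Lambda$, by a motion that may depend on the points. For densely defined operators with $n_+=n<\infty$, this says that the $kn\times kn$ matrices obtained by restricting $T_1^*$ and $T_2^*$ to the sum of $k$ deficiency subspaces are unitarily equivalent. How large must $k$ be for this to force $T_1$ and $T_2$ to be unitarily equivalent?

The closest earlier results are infinitesimal. For indices $(1,1)$ the curvature determines the operator \cite[\S~5.1]{Wang}, which is a form of Calabi's rigidity theorem \cite{Cal}. Following work of Griffiths \cite{Gri}, Cowen and Douglas \cite{CD} proved that two holomorphic curves of $n$-dimensional subspaces of a Hilbert space, each spanning it, are congruent once they have contact of order $n$ everywhere. By letting points coalesce, one obtains the answer $k=n+1$ when $\Lambda$ is open. For arbitrary families of $n\times n$ matrices linear growth cannot be avoided. Indeed, the matrix units $E_{12},E_{23},\dots,E_{n1}$ are not simultaneously unitarily similar to $E_{12},E_{23},\dots,-E_{n1}$, although every proper subfamily is. Such Helly-type questions for group actions are studied in \cite{DS}.

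For Weyl curves the answer turns out to be \emph{logarithmic}. Let the indices be finite and let $n$ be the smaller one. Our main theorem (Thm.~\ref{main}) says that
\[
k=\lfloor 2\log_2 n\rfloor+3
\]
points suffice. Here $\Lambda$ may be any set on which no nonzero bounded holomorphic function vanishes, and this condition on $\Lambda$ is necessary. The theorem extends to the case where one index is infinite, provided that $\Lambda$ accumulates in $\C_+$ and one further dimension is recorded.

The spectrum of the operator can halve this number. Suppose that $n_+=n_-=n$ and that the Weyl curve has Lagrangian boundary values on a set of positive measure. This covers all entire operators and all semibounded operators. If $\Lambda$ is open, then (Thm.~\ref{half})
\[
k=\lceil \log_2 n+3/2\rceil
\]
points suffice.

For $n\geq 2^j$ we construct inequivalent entire operators that are $(2j+2)$-point congruent on the imaginary axis and $(j+1)$-point congruent on all of $\C_+$ (Thm.~\ref{sharp}). Hence both numbers above are optimal for $2^j\leq n<2^{j+1/2}$, and for all other $n$ they exceed the optimal ones by at most one. We have not removed this last uncertainty. Nor do we know whether the boundary condition in Thm.~\ref{half} is needed: without it, the optimal number for open $\Lambda$ is determined here only up to a factor of two.

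The proofs rest on one lemma of linear algebra (Lemma~\ref{growth}). Generic points of a connected analytic family are interchangeable, and this symmetry forces a dimension to double each time one more point becomes indispensable. The idea of bounding a dimension by pairing the beginnings and the ends of words is due to Nisan \cite{Nis}, and linear representations of this kind were applied to traces of words in \cite{FS}. A logarithmic phenomenon of a similar flavour is the rank concentration of \cite{ASS}. Our examples use the spin embedding of a domain of type $IV$ \cite{Sat}, and their mechanism is related to the element-conjugate homomorphisms of Larsen \cite{Lar}.

The paper is organized as follows. \S~\ref{sec2} recalls the classification theorem. \S~\ref{sec3} translates congruence of finite configurations into a statement on matrix kernels. \S~\ref{sec4} proves the main theorem and its analogue for Cowen--Douglas operators. \S~\ref{sec5} treats operators with Lagrangian boundary values, and \S~\ref{sec6} constructs the examples.

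\begin{center}
\textbf{Conventions and notations}
\end{center}

Hilbert spaces are complex and separable. Symmetric operators are closed, need not be densely defined, and have deficiency indices $n_\pm\geq1$ unless otherwise stated. If $T$ is not densely defined, $T^*$ is a linear relation and its graph replaces $D(T^*)$. We write $\mathbb{B}(H_1,H_2)$ for the bounded operators from $H_1$ to $H_2$, $M_n$ for the complex $n\times n$ matrices, $[r]$ for $\{1,\dots,r\}$, and $\mathfrak{S}_r$ for the symmetric group. A \emph{set of uniqueness} is a subset of $\C_+$ on which no nonzero bounded holomorphic function vanishes, that is, a subset which is not a Blaschke sequence.

\section{The classification theorem revisited}\label{sec2}
Everything in this section is taken from \cite[\S\S~3--5]{Wang}.

Let $T$ be a simple symmetric operator. The quotient $\mathcal{B}_T=D(T^*)/D(T)$ carries the form $(T^*x,y)-(x,T^*y)$. The image of $\ker(T^*-\lambda)$ in $\mathcal{B}_T$ is denoted by $W_T(\lambda)$, for $\lambda\in\C_+\cup\C_-$. Fix Hilbert spaces $H_\pm$ of dimensions $n_\pm$, and equip $\mathbb{H}=H_+\oplus H_-$ with the form $i(x_+,y_+)-i(x_-,y_-)$. Choose an isomorphism $\Phi:\mathcal{B}_T\to\mathbb{H}$ preserving the forms. Then for $\lambda\in\C_+$
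\begin{equation}\label{graph}
\Phi W_T(\lambda)=\{(x,B(\lambda)x)\mid x\in H_+\},\qquad
\Phi W_T(\bar\lambda)=\{(B(\lambda)^*y,y)\mid y\in H_-\},
\end{equation}
where $B:\C_+\to\mathbb{B}(H_+,H_-)$ is holomorphic and $\|B(\lambda)\|<1$. It is called the \emph{contractive Weyl function}. There are isomorphisms $\gamma(\lambda):H_+\to\ker(T^*-\lambda)$ with
\begin{equation}\label{gram}
\gamma(\mu)^*\gamma(\lambda)=i\,\frac{Id-B(\mu)^*B(\lambda)}{\lambda-\bar\mu},\qquad \lambda,\mu\in\C_+ .
\end{equation}

Changing $\Phi$ amounts to applying an element of the automorphism group $\mathbb{U}(n_+,n_-)$ of $\mathbb{H}$. This group acts on the open unit ball of $\mathbb{B}(H_+,H_-)$ by
\begin{equation}\label{act}
g\cdot B=(g_{21}+g_{22}B)(g_{11}+g_{12}B)^{-1}.
\end{equation}
The action is transitive. The stabilizer of $0$ consists of the maps $B\mapsto vBu^*$, with $u$ unitary on $H_+$ and $v$ unitary on $H_-$. A holomorphic map from $\C_+$ to the ball is a \emph{Nevanlinna curve}, and two such curves are \emph{congruent} if one is $g$ applied to the other.

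\begin{theorem}[{\cite[Thm.~5.3]{Wang}}]\label{wang}
Every Nevanlinna curve is a contractive Weyl function of a simple symmetric operator. Two simple symmetric operators with the same deficiency indices are unitarily equivalent if and only if their contractive Weyl functions are congruent.
\end{theorem}

\section{Weyl curve and its finite configurations}\label{sec3}
Let $T_1,T_2$ be simple symmetric operators with the same deficiency indices, and let $B_1,B_2$ be contractive Weyl functions for them.

\begin{definition}
We say that $T_1$ and $T_2$ are congruent on $F\subset\C_+$ if there is $g\in\mathbb{U}(n_+,n_-)$ with $g\cdot B_1(\lambda)=B_2(\lambda)$ for all $\lambda\in F$. They are $k$-point congruent on $\Lambda\subset\C_+$ if they are congruent on every subset of $\Lambda$ with at most $k$ points.
\end{definition}

These notions do not depend on the choice of $B_1$ and $B_2$. For the rest of this section let $n=n_+<\infty$ and $H_+=\C^n$. Given $\lambda_0\in\C_+$, we can arrange that $B_1(\lambda_0)=B_2(\lambda_0)=0$. We then call
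\begin{equation}\label{kernel}
G_i(\mu,\lambda)=B_i(\mu)^*B_i(\lambda)\in M_n,\qquad i=1,2,
\end{equation}
the kernels \emph{normalized at $\lambda_0$}.

\begin{proposition}\label{finite}
Let $F\subset\C_+$ be a finite set containing $\lambda_0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $T_1$ and $T_2$ are congruent on $F$.
\item[(b)] There is a unitary $u\in M_n$ with $G_2=uG_1u^*$ on $F\times F$.
\item[(c)] There is a unitary map from $\sum_{\lambda\in F}\ker(T_1^*-\lambda)$ onto $\sum_{\lambda\in F}\ker(T_2^*-\lambda)$ which carries $\ker(T_1^*-\lambda)$ onto $\ker(T_2^*-\lambda)$ for each $\lambda\in F$.
\end{enumerate}
\end{proposition}
\begin{proof}
An element $g$ as in (a) fixes $0$. So $B_2=vB_1u^*$ on $F$, and (b) follows.

Assume (b). The rule $B_1(\lambda)u^*x\mapsto B_2(\lambda)x$, for $\lambda\in F$ and $x\in\C^n$, preserves inner products. It therefore defines an isometry between two finite-dimensional subspaces of $H_-$, which extends to a unitary $v$ on $H_-$. This gives (a). By \eqref{gram}, the rule $\gamma_1(\lambda)u^*x\mapsto\gamma_2(\lambda)x$ also preserves inner products, which gives (c).

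Finally, let $\mathcal{U}$ be as in (c). Then $\mathcal{U}\gamma_1(\lambda)=\gamma_2(\lambda)\theta_\lambda$ with $\theta_\lambda\in M_n$, and \eqref{gram} yields
\[
Id-G_1(\mu,\lambda)=\theta_\mu^*\bigl(Id-G_2(\mu,\lambda)\bigr)\theta_\lambda,\qquad\lambda,\mu\in F.
\]
For $\mu=\lambda_0$ this reads $\theta_{\lambda_0}^*\theta_\lambda=Id$. Hence $u=\theta_{\lambda_0}$ is unitary, all $\theta_\lambda$ equal $u$, and (b) holds.
\end{proof}

When $n_-=\infty$, finite configurations miss one discrete invariant.

\begin{definition}
For a simple symmetric operator $T$, put $d(T)=\dim\bigcap_{\lambda\in\C_-}W_T(\lambda)$.
\end{definition}

\begin{lemma}\label{global}
Suppose that $G_2=uG_1u^*$ on $\C_+\times\C_+$ for a unitary $u$. If $n_-<\infty$, or if $d(T_1)=d(T_2)$, then $T_1$ and $T_2$ are unitarily equivalent.
\end{lemma}
\begin{proof}
Let $L_i\subset H_-$ be the closed span of all $\Ran B_i(\lambda)$. As above, $B_1(\lambda)u^*x\mapsto B_2(\lambda)x$ defines a unitary map from $L_1$ onto $L_2$. Since $B_i(\lambda_0)=0$, formula \eqref{graph} identifies $\bigcap_{\lambda\in\C_-}W_{T_i}(\lambda)$ with $\bigcap_{\lambda\in\C_+}\ker B_i(\lambda)^*=L_i^\bot$. Under either hypothesis $\dim L_1^\bot=\dim L_2^\bot$, so the map extends to a unitary $v$ on $H_-$. Then $B_2=vB_1u^*$, and Thm.~\ref{wang} applies.
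\end{proof}

\begin{example}\label{exd}
Let $H_+=\C$, $H_-=\ell^2$ and $\zeta=(\lambda-i)/(\lambda+i)$. Put
\[
B_1=(\zeta/2,\zeta^2/4,\zeta^3/8,\dots)^t,\qquad B_2=(0,\zeta/2,\zeta^2/4,\dots)^t.
\]
Then $G_1=G_2$, so the corresponding operators are congruent on every finite set. But $d(T_1)=0$ and $d(T_2)=1$.
\end{example}

\section{Symmetric operator and its $k$-point congruence class}\label{sec4}
We can now state the main theorem.

\begin{theorem}\label{main}
Let $T_1,T_2$ be simple symmetric operators with the same deficiency indices $(n_+,n_-)$, where $n=n_+<\infty$. Let $\Lambda\subset\C_+$, and assume that either
\begin{enumerate}
\item[(i)] $n_-<\infty$ and $\Lambda$ is a set of uniqueness, or
\item[(ii)] $n_-=\infty$, $\Lambda$ has an accumulation point in $\C_+$, and $d(T_1)=d(T_2)$.
\end{enumerate}
Let $k\geq\lfloor2\log_2n\rfloor+3$, that is, $2^k>4n^2$. Then $T_1$ and $T_2$ are unitarily equivalent if and only if they are $k$-point congruent on $\Lambda$.
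\end{theorem}

\emph{Remark}. (1) Replacing $T_i$ by $-T_i$ and $\Lambda$ by $\{-\bar\lambda\mid\lambda\in\Lambda\}$ interchanges the two indices. So we may always take $n=\min(n_+,n_-)$.

(2) The condition on $\Lambda$ in (i) is necessary. Suppose that $b\neq0$ is holomorphic, $|b|<1$, and $b$ vanishes on $\Lambda\neq\emptyset$. For any nonzero contraction $A$, the curves $0$ and $bA$ agree on $\Lambda$, but only one of them is constant. By Example~\ref{exd}, the condition on $d$ in (ii) cannot be dropped either.

The proof needs some preparation, which occupies the next two subsections.

\subsection{Systems of operators with permutation symmetry}
Let $\K$ be a field on which $\mathfrak{S}_r$ acts by automorphisms, where $r\geq1$. An action of $\mathfrak{S}_r$ on a $\K$-vector space is \emph{semilinear} if it is additive and $\sigma(cv)=\sigma(c)\sigma(v)$.

\begin{definition}
An $r$-system consists of a finite-dimensional $\K$-vector space $V$ with a semilinear action of $\mathfrak{S}_r$, a subspace $U$, a linear idempotent $e$, and sets $\mathcal{X}_1,\dots,\mathcal{X}_r$ of linear operators on $V$, such that:
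\begin{enumerate}
\item $\sigma U=U$, $\sigma e\sigma^{-1}=e$ and $\sigma\mathcal{X}_i\sigma^{-1}=\mathcal{X}_{\sigma(i)}$ for all $\sigma\in\mathfrak{S}_r$;
\item $eU\subset U$, and every $X\in\bigcup_i\mathcal{X}_i$ is odd, meaning that $eX+Xe=X$.
\end{enumerate}
For $I\subset[r]$, let $V_I$ be the smallest subspace that contains $U$ and is invariant under $\mathcal{X}_i$ for all $i\in I$. The system is essential if
\[
V_{[r]}\neq\sum_{i=1}^rV_{[r]\setminus\{i\}}.
\]
\end{definition}

Clearly $\sigma V_I=V_{\sigma(I)}$. An odd operator maps each of $eV$ and $(1-e)V$ into the other, so every $V_I$ is $e$-invariant.

\begin{lemma}\label{growth}
In an essential $r$-system, $\dim eV_{[r]}\geq2^{r-1}$.
\end{lemma}
\begin{proof}
We may assume that $V=V_{[r]}$, and we use induction on $r$. If $r=1$, then $V\neq U$, so some $X\in\mathcal{X}_1$ is nonzero. As $X$ is odd, $e\neq0$.

Let $r\geq2$, and put $Y=\sum_iV_{[r]\setminus\{i\}}$, so that $Y\neq V$.

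\emph{Step 1. Deleting $\mathcal{X}_r$ from an essential $r$-system leaves an essential $(r-1)$-system.} Suppose not. Then the equality
\[
V_{[r]\setminus\{i\}}=\sum_{j\neq i}V_{[r]\setminus\{i,j\}}
\]
holds for $i=r$, and hence for all $i$ by symmetry. Thus $Y=\sum_{i\neq j}V_{[r]\setminus\{i,j\}}$. Let $X\in\mathcal{X}_l$ and $i\neq j$. One of $i,j$, say $j$, differs from $l$, and then
\[
XV_{[r]\setminus\{i,j\}}\subset V_{[r]\setminus\{j\}}\subset Y.
\]
So $Y$ is invariant under every $\mathcal{X}_l$. Since it contains $U$, we get $Y=V$, a contradiction.

\emph{Step 2. The dual system is essential.} Let $V'$ be the dual space of $V$, with the action $(\sigma f)(v)=\sigma(f(\sigma^{-1}v))$. Take the transposes of $e$ and of the operators in the $\mathcal{X}_i$, and let $U'\neq0$ be the annihilator of $Y$. As $Y$ is invariant under $\mathfrak{S}_r$ and $e$, these data form an $r$-system.

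The annihilator of $V_{[r]\setminus\{i\}}$ contains $U'$ and is invariant under the transposes of $\mathcal{X}_l$ for $l\neq i$. Therefore
\begin{equation}\label{ann}
V'_{[r]\setminus\{i\}}\ \text{ annihilates }\ V_{[r]\setminus\{i\}}\supset U.
\end{equation}
If the dual system were not essential, then $V'_{[r]}$ would annihilate $U$. Being invariant under all the transposes, it would annihilate $V_{[r]}=V$. This contradicts $U'\neq0$.

\emph{Step 3.} Apply Step 1 and the induction hypothesis to both systems. We obtain
\[
\dim eV_{[r-1]}\geq2^{r-2},\qquad \dim e^tV'_{[r-1]}\geq2^{r-2}.
\]
Restriction identifies $e^tV'$ with the dual of $eV$, and by \eqref{ann} the second of these two subspaces annihilates the first. Hence $\dim eV\geq2^{r-2}+2^{r-2}$.
\end{proof}

\subsection{Traces of words in an analytic kernel}
Let $S$ be a set and let $G_1,G_2:S\times S\to M_n$. For $m\geq1$ put
\[
\phi(s_1,t_1,\dots,s_m,t_m)=\tr\prod_{a=1}^mG_1(s_a,t_a)-\tr\prod_{a=1}^mG_2(s_a,t_a),
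\]
with the factors in increasing order of $a$.

\begin{definition}
The kernels $G_1,G_2$ are $\ell$-cotracial on $S$ if, for every $m$, the function $\phi$ vanishes whenever its $2m$ arguments take at most $\ell$ distinct values. They are cotracial on $S$ if this holds for every $\ell$.
\end{definition}

Thus being $\ell$-cotracial is a family of identities in $\ell$ variables, one for each way of distributing the variables among the arguments. We shall use the following classical form of Specht's theorem.

\begin{lemma}[\cite{Wie,Pro}]\label{specht}
Suppose that $G_i(s,t)^*=G_i(t,s)$ for $i=1,2$. If $G_1,G_2$ are cotracial on $S$, then $G_2=uG_1u^*$ on $S\times S$ for one unitary $u\in M_n$.
\end{lemma}

This is the statement that finite-dimensional $*$-representations with the same character are unitarily equivalent.

\begin{proposition}\label{trace}
Let $\Delta$ be a connected complex manifold, and let $G_1,G_2:\Delta\times\Delta\to M_n$ be holomorphic. If they are $\ell$-cotracial on $\Delta$ and $2^\ell>2n^2$, then they are cotracial on $\Delta$.
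\end{proposition}
\begin{proof}
Suppose not. Among all tuples at which $\phi\neq0$, take one with the least number $r$ of distinct values. Then $r\geq\ell+1$.

The holomorphic functions of $(t_1,\dots,t_r)\in\Delta^r$ form an integral domain. Let $\K$ be its field of fractions, on which $\mathfrak{S}_r$ acts by permuting the variables. Put $\mathcal{M}=M_n(\K)\oplus M_n(\K)$ and
\[
g_{ij}=\bigl(G_1(t_i,t_j),\,G_2(t_i,t_j)\bigr)\in\mathcal{M},\qquad i,j\in[r].
\]
Then $\sigma g_{ij}=g_{\sigma(i)\sigma(j)}$ for the entrywise action.

Let $V=\mathcal{M}\oplus\mathcal{M}^r$, with elements written $(a;b_1,\dots,b_r)$. Let $e$ be the projection onto the first summand, and let $U=\K\cdot(1;0,\dots,0)$. A permutation $\sigma$ acts on all entries and moves $b_j$ to the slot $\sigma(j)$. Define $\mathcal{X}_i=\{C_i,D_i\}$ by
\[
C_i(a;b)=(0;0,\dots,0,a,0,\dots,0),\qquad D_i(a;b)=\Bigl(\sum_jg_{ij}b_j;\,0,\dots,0\Bigr),
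\]
where $C_i$ puts $a$ in the $i$-th slot. This is an $r$-system.

On $eV=\mathcal{M}$ the operator $D_iC_j$ is left multiplication by $g_{ij}$. Also $C_iC_j=D_iD_j=0$ and $D_iU=0$. Hence $eV_I$ is spanned by the products of the $g_{ij}$ with $i,j\in I$, including the empty product.

Consider the functional $\psi(a;b)=\tr a^{(1)}-\tr a^{(2)}$, where $a=(a^{(1)},a^{(2)})$. By the choice of $r$, it vanishes on $V_I$ for every $I\neq[r]$, but not on $V_{[r]}$. So the system is essential, and Lemma~\ref{growth} gives
\[
2n^2=\dim_\K eV\geq2^{r-1}\geq2^\ell,
\]
a contradiction.
\end{proof}

The kernels \eqref{kernel} are antiholomorphic in their first variable, and the hypothesis will be available only on a thin set. The next proposition deals with both points.

\begin{proposition}\label{accum}
Let $\Omega\subset\C$ be a domain, and let $\Lambda\subset\Omega$ have an accumulation point in $\Omega$. For $i=1,2$, let $G_i:\Omega\times\Omega\to M_n$ satisfy $G_i(\mu,\lambda)^*=G_i(\lambda,\mu)$, with $G_i(\mu,\lambda)$ holomorphic in $(\bar\mu,\lambda)$. If $G_1,G_2$ are $\ell$-cotracial on $\Lambda$ and $2^\ell>2n^2$, then $G_2=uG_1u^*$ on $\Omega\times\Omega$ for a unitary $u$.
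\end{proposition}
\begin{proof}
Choose a disc $D\subset\Omega$ with centre $\lambda_*$ and distinct points $\lambda_\nu\in\Lambda\cap D$ converging to $\lambda_*$. The points $p_\nu=(\lambda_\nu,\bar\lambda_\nu)$ lie in the bidisc $P=\{(z,w)\mid z,\bar w\in D\}$.

We claim that, after passing to a subsequence, there are a connected manifold $\Delta$, a holomorphic map $\pi=(\pi_1,\pi_2):\Delta\to P$ and points $t_\nu\in\Delta$ such that $\pi(t_\nu)=p_\nu$ and no nonzero holomorphic function on $\Delta$ vanishes at all $t_\nu$. If no nonzero holomorphic function on $P$ vanishes at all $p_\nu$, take $\Delta=P$. Otherwise the $p_\nu$ lie on an analytic curve through their limit. One of its finitely many branches at that point contains infinitely many $p_\nu$. Let $\pi$ be a Puiseux parameterization of this branch by a disc $\Delta$. The corresponding $t_\nu$ converge to the centre of $\Delta$, and the claim follows.

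The kernels $\tilde G_i(s,t)=G_i(\overline{\pi_2(s)},\pi_1(t))$ are holomorphic on $\Delta\times\Delta$, and $\tilde G_i(t_\nu,t_{\nu'})=G_i(\lambda_\nu,\lambda_{\nu'})$. So they are $\ell$-cotracial on $\{t_\nu\}$. Each identity in $\ell$ variables extends from $\{t_\nu\}$ to $\Delta$, one variable at a time. By Prop.~\ref{trace}, the $\tilde G_i$ are cotracial on $\Delta$, and hence the $G_i$ are cotracial on $\{\lambda_\nu\}$. Lemma~\ref{specht} gives a unitary $u$ with $G_2=uG_1u^*$ at all pairs $(\lambda_\nu,\lambda_{\nu'})$. The Identity Theorem, applied in each variable, finishes the proof.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of Thm.~\ref{main}]
Necessity is clear from Thm.~\ref{wang}. Conversely, assume $k$-point congruence. Normalize the kernels \eqref{kernel} at a point $\lambda_0\in\Lambda$, and put $\ell=k-1$, so that $2^\ell>2n^2$. Apply Prop.~\ref{finite} to $F\cup\{\lambda_0\}$, where $F\subset\Lambda$ has at most $\ell$ points. It shows that $G_1,G_2$ are $\ell$-cotracial on $\Lambda$. By Lemma~\ref{global}, it suffices to find a unitary $u$ with $G_2=uG_1u^*$ on $\C_+\times\C_+$. In case (ii) this is Prop.~\ref{accum}.

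In case (i), consider the finite-dimensional vector space
\[
\mathcal{E}=\bigl(\mathbb{B}(H_+,H_-)\times\mathbb{B}(H_-,H_+)\bigr)^2,
\]
with points written $t=(t_1,t_1',t_2,t_2')$. Define $\beta:\Lambda\to\mathcal{E}$ by $\beta=(B_1,B_1^*,B_2,B_2^*)$. The polynomial kernels $\tilde G_i(s,t)=s_i't_i$ satisfy $\tilde G_i(\beta(\mu),\beta(\lambda))=G_i(\mu,\lambda)$.

Since the Zariski topology is Noetherian, there is a minimal Zariski closed $Z\subset\mathcal{E}$ such that $\Lambda'=\beta^{-1}(Z)$ is a set of uniqueness. By minimality, $\beta(\Lambda')$ is Zariski dense in $Z$. Moreover $Z$ is irreducible. Indeed, if a union of two sets is a set of uniqueness, then so is one of them, as we see by multiplying functions.

The $\tilde G_i$ are $\ell$-cotracial on $\beta(\Lambda')$. The identities in question are polynomial, so they hold on $Z$. The smooth locus of $Z$ is a connected complex manifold which is dense in $Z$. By Prop.~\ref{trace}, the $\tilde G_i$ are cotracial on the smooth locus, and hence on $Z$. Thus the $G_i$ are cotracial on $\Lambda'$, and Lemma~\ref{specht} gives $G_2=uG_1u^*$ on $\Lambda'\times\Lambda'$. The kernels are bounded and $\Lambda'$ is a set of uniqueness, so this identity extends to $\C_+$ in each variable.
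\end{proof}

The same argument applies outside extension theory. Recall from \cite{CD} that a bounded operator $A$ belongs to the Cowen--Douglas class $B_n(\Omega)$ if, for every $\lambda$ in the domain $\Omega$, the operator $A-\lambda$ is onto with an $n$-dimensional kernel, and these kernels span a dense subspace. The kernels then admit local holomorphic frames, and those over any disc already span a dense subspace.

\begin{corollary}
Let $A_1,A_2\in B_n(\Omega)$, let $\Lambda\subset\Omega$ have an accumulation point in $\Omega$, and let $2^k>4n^2$. Suppose that for every $F\subset\Lambda$ with at most $k$ points, the restrictions of $A_i$ to $\sum_{\lambda\in F}\ker(A_i-\lambda)$, $i=1,2$, are unitarily equivalent. Then $A_1$ and $A_2$ are unitarily equivalent.
\end{corollary}
\begin{proof}
Choose holomorphic frames $\gamma_i(\lambda):\C^n\to\ker(A_i-\lambda)$ on a disc $D$ about the accumulation point, so small that $\gamma_i(\mu)^*\gamma_i(\lambda)$ is invertible on $D\times D$. Fix $\lambda_0\in\Lambda\cap D$. After multiplying $\gamma_i(\lambda)$ on the right by
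\[
\bigl(\gamma_i(\lambda_0)^*\gamma_i(\lambda)\bigr)^{-1}\bigl(\gamma_i(\lambda_0)^*\gamma_i(\lambda_0)\bigr)^{1/2},
\]
we may assume that $\gamma_i(\lambda_0)^*\gamma_i(\lambda)=Id$. The proof of (c)$\Rightarrow$(b) in Prop.~\ref{finite} shows that the kernels $G_i(\mu,\lambda)=\gamma_i(\mu)^*\gamma_i(\lambda)$ are $(k-1)$-cotracial on $\Lambda\cap D$. By Prop.~\ref{accum}, $G_2=uG_1u^*$ on $D\times D$. Then $\gamma_1(\lambda)u^*x\mapsto\gamma_2(\lambda)x$ extends to the required unitary operator.
\end{proof}

\section{Operators with Lagrangian boundary values}\label{sec5}
In this section $n_+=n_-=n<\infty$ and $H_\pm=\C^n$. By Fatou's theorem, a contractive Weyl function has nontangential limits $B(t)$ at almost all $t\in\R$. The graph of $B(t)$ is Lagrangian exactly when $B(t)$ is unitary.

\begin{definition}
We say that $T$ has Lagrangian boundary values if $B(t)$ is unitary for all $t$ in a subset of $\R$ of positive Lebesgue measure.
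\end{definition}

This does not depend on $\Phi$. It holds whenever $T$ has a real point of regular type, because $B$ then continues analytically across an interval and is unitary on it \cite[\S~8]{Wang}. In particular it holds if $T$ is semibounded, or if $T$ is \emph{entire}, which means that its Weyl curve extends holomorphically to $\C$.

For such operators the two branches of the Weyl curve meet along the real line. This lets each point of $\C_+$ do the work of two.

\begin{theorem}\label{half}
Let $T_1,T_2$ be simple symmetric operators with deficiency indices $(n,n)$, and suppose that $T_1$ has Lagrangian boundary values. Let $\Lambda\subset\C_+$ be open and nonempty, and let $k\geq\lceil\log_2n+3/2\rceil$, that is, $4^k>8n^2$. Then $T_1$ and $T_2$ are unitarily equivalent if and only if they are $k$-point congruent on $\Lambda$.
\end{theorem}
\begin{proof}
Only sufficiency needs proof. Normalize the kernels \eqref{kernel} at a point of $\Lambda$ and put $\ell=k-1\geq1$. As before, $G_1,G_2$ are $\ell$-cotracial on $\Lambda$. We shall use the theorem of F. and M. Riesz: a bounded holomorphic function on $\C_+$ whose nontangential limits vanish on a set of positive measure is zero.

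\emph{Step 1. Separating the two variables.} Fix a word in the matrices $G_i(\mu_a,\lambda_b)$, where $a,b\in[\ell]$. The difference of its traces for $i=1$ and $i=2$ is holomorphic in $(\bar\mu_1,\dots,\bar\mu_\ell,\lambda_1,\dots,\lambda_\ell)$. It vanishes when $\mu_a=\lambda_a\in\Lambda$ for all $a$. Since $\Lambda$ is open, it vanishes identically on $\C_+^{2\ell}$.

Let $E$ be the set of $t\in\R$ at which $B_1$ and $B_2$ both have nontangential limits and $B_1(t)$ is unitary. It has positive measure. For $s,t\in E$ put $G_i(s,t)=B_i(s)^*B_i(t)$ and
\[
g(s,t)=\bigl(G_1(s,t),G_2(s,t)\bigr)\in M_n\oplus M_n.
\]
Let $\psi$ be the difference of the two traces on $M_n\oplus M_n$. Passing to boundary values, we obtain:
\begin{quote}
$(*)$ if $P,Q\subset E$ have at most $\ell$ points each, then $\psi$ vanishes on the unital algebra $\mathcal{A}(P,Q)$ generated by the $g(s,t)$ with $s\in P$, $t\in Q$.
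\end{quote}
Taking $P=Q=\{t\}$ gives $\tr B_2(t)^*B_2(t)=n$. As $B_2(t)$ is a contraction, it is unitary too.

\emph{Step 2. Doubling the number of points.} By unitarity,
\[
g(t,s)=g(s,t)^{-1},\qquad g(s,t)g(t,t')=g(s,t')\qquad (s,t,t'\in E).
\]
A finite-dimensional unital algebra of matrices contains the inverses of its invertible elements. Hence, for nonempty $P$ and $Q$, the algebra $\mathcal{A}(P,Q)$ contains $g(s,t)$ for \emph{all} $s,t\in P\cup Q$. So $(*)$ shows that $G_1,G_2$ are $2\ell$-cotracial on $E$.

\emph{Step 3. Returning to the half plane.} Using adjugate matrices, define
\[
\tilde G_1(s,t)=\det B_2(s)\,\operatorname{adj}(B_1(s))\,B_1(t),\qquad
\tilde G_2(s,t)=\det B_1(s)\,\operatorname{adj}(B_2(s))\,B_2(t).
\]
These kernels are bounded and holomorphic in \emph{both} variables on $\C_+\times\C_+$. On $E\times E$ we have $\tilde G_i(s,t)=\delta(s)G_i(s,t)$, where the scalar $\delta=\det B_1\det B_2$ has modulus one and does not depend on $i$. So $\tilde G_1,\tilde G_2$ are $2\ell$-cotracial on $E$. Each of these identities is polynomial in the entries of $B_1,B_2$ at $2\ell$ points. By the Riesz theorem it extends from $E$ to $\C_+$, one variable at a time.

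Now $2^{2\ell}>2n^2$, so Prop.~\ref{trace} shows that $\tilde G_1,\tilde G_2$ are cotracial on $\C_+$. Taking boundary values and cancelling the factors $\delta$, we find that $G_1,G_2$ are cotracial on $E$. By Lemma~\ref{specht}, $G_2=uG_1u^*$ on $E\times E$ for a unitary $u$. The Riesz theorem extends this identity to $\C_+\times\C_+$, and Lemma~\ref{global} completes the proof.
\end{proof}

\section{Examples from Clifford algebras}\label{sec6}
The goal of this section is to show that the numbers in Thm.~\ref{main} and Thm.~\ref{half} are of the right size.

\begin{theorem}\label{sharp}
Let $j\geq0$ and $2^j\leq n_+\leq n_-\leq\infty$. There are densely defined simple symmetric operators $T_1,T_2$ with deficiency indices $(n_+,n_-)$ which are not unitarily equivalent, but are
\begin{enumerate}
\item[(a)] $(2j+2)$-point congruent on the positive imaginary axis, and
\item[(b)] $(j+1)$-point congruent on $\C_+$.
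\end{enumerate}
If $n_+=n_-<\infty$, they are entire. If $n_+<n_-=\infty$, then $d(T_1)=d(T_2)$.
\end{theorem}

For equal indices it is convenient to use the Weyl function $M$, related to $B$ by $B=(M-i)(M+i)^{-1}$. In this coordinate the group again acts by maps of the form \eqref{act}, and it contains the maps
\begin{equation}\label{moves}
M\mapsto M+h\quad(h=h^*),\qquad M\mapsto c^*Mc\quad(c\text{ invertible}),\qquad M\mapsto-M^{-1}.
\end{equation}

Choose anticommuting Hermitian involutions $J_1,\dots,J_{2j+1}$ on $\C^{2^j}$ whose product is a nonzero scalar; these are the usual tensor products of Pauli matrices, and $J_1=1$ if $j=0$. For $y=(y_0,\dots,y_{2j+1})\in\C^{2j+2}$ put
\[
\hat y=y_0+\sum_{\nu\geq1}y_\nu J_\nu,\qquad \check y=y_0-\sum_{\nu\geq1}y_\nu J_\nu,\qquad
\langle y,z\rangle=y_0z_0-\sum_{\nu\geq1}y_\nu z_\nu .
\]
Then
\begin{equation}\label{cliff}
\hat y\check y=\check y\hat y=\langle y,y\rangle,\qquad \hat y\check z+\hat z\check y=2\langle y,z\rangle .
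\end{equation}
Define a curve $x(\lambda)$ in $\C^{2j+2}$ by
\[
x_0(\lambda)=\tan\lambda+\sum_{\nu=1}^{2j+1}\frac{\lambda}{\nu^2-\lambda^2},\qquad x_\nu(\lambda)=\frac{\nu}{\nu^2-\lambda^2}\quad(\nu\geq1),
\]
and put $M_1=\hat x$, $M_2=\check x$. Explicitly,
\begin{equation}\label{M1}
M_1(\lambda)=\tan\lambda+\frac12\sum_{\nu=1}^{2j+1}\Bigl(\frac{1+J_\nu}{\nu-\lambda}+\frac{1-J_\nu}{-\nu-\lambda}\Bigr),
\end{equation}
and $M_2$ is obtained by changing the sign of every $J_\nu$. Since $1\pm J_\nu\geq0$, we have $\Im M_i(\lambda)\geq\Im\tan\lambda>0$ on $\C_+$. In particular $\langle\Im x,\Im x\rangle=(\Im M_1)(\Im M_2)>0$.

\begin{lemma}\label{sphere}
Let $F\subset\C_+$ be nonempty. Suppose that there is a nonzero $(\alpha,y,\beta)\in\R\times\R^{2j+2}\times\R$ with
\begin{equation}\label{sph}
\alpha\langle x(\lambda),x(\lambda)\rangle-2\langle y,x(\lambda)\rangle+\beta=0,\qquad\lambda\in F.
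\end{equation}
Then one composition of maps \eqref{moves} carries $M_1(\lambda)$ to $M_2(\lambda)$ for all $\lambda\in F$.
\end{lemma}
\begin{proof}
Note that $\hat y$ and $\check y$ are Hermitian. If $\alpha\neq0$, we may take $\alpha=1$. With $\rho=\langle y,y\rangle-\beta$, equations \eqref{sph} and \eqref{cliff} give $(M_1-\hat y)(M_2-\check y)=\rho$ on $F$. So
\[
M_2=\check y+\rho\,(M_1-\hat y)^{-1}\quad\text{on }F.
\]
Comparing imaginary parts shows that $\rho<0$, and the claim follows.

If $\alpha=0$, then $y\neq0$ and $\langle y,\Im x(\lambda)\rangle=0$ on $F$. The form is Lorentzian on $\R^{2j+2}$ and $\langle\Im x,\Im x\rangle>0$, so $\rho=\langle y,y\rangle<0$. By \eqref{cliff}, $\hat yM_2+M_1\check y=\beta$ on $F$. Multiplying on the left by the invertible matrix $\check y$ gives
\[
M_2=|\rho|^{-1}\check yM_1\check y+\rho^{-1}\beta\check y\quad\text{on }F,
\]
which again has the required form.
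\end{proof}

\begin{proof}[Proof of Thm.~\ref{sharp}]
First let $n_+=n_-=n$. On a Hilbert space of dimension $n$ put
\[
N_i(\lambda)=M_i(\lambda)\oplus(\tan\lambda)Id,
\]
where the second summand acts on the complement of $\C^{2^j}$. Let $T_i$ be the simple symmetric operator with Weyl function $N_i$. As $s\to+\infty$, we have $N_i(is)/s\to0$ and $s\,\Im(N_i(is)h,h)\to\infty$ for every $h\neq0$. These two conditions imply that $T_i$ is densely defined \cite{KL,DM}. If $n<\infty$, then $N_i$ is meromorphic on $\C$. Its graph extends across the poles as a holomorphic curve in the Grassmannian, so $T_i$ is entire.

\emph{Congruence on small sets.} By Lemma~\ref{sphere}, $T_1$ and $T_2$ are congruent on $F$ whenever \eqref{sph} has a nonzero real solution; we use the identity on the second summand. In general \eqref{sph} consists of $2|F|$ real linear equations in $2j+4$ unknowns. This proves (b).

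On the imaginary axis, $x_0$ is purely imaginary and the other $x_\nu$ are real. If we set $y_0=0$, then \eqref{sph} becomes a system of $|F|$ real equations in $2j+3$ unknowns. This proves (a).

\emph{No global congruence.} Suppose that $T_1$ and $T_2$ are unitarily equivalent. By Thm.~\ref{wang},
\[
N_2(g_{11}+g_{12}N_1)=g_{21}+g_{22}N_1
\]
on $\C_+$, with constant operators $g_{ab}$ and with $g_{11}+g_{12}N_1$ invertible. The identity persists between meromorphic functions on $\C$. Near $\pi/2$, each $N_i$ differs from $(\tan\lambda)Id$ by a holomorphic function. The double pole there gives $g_{12}=0$, and then the simple pole gives $g_{22}=g_{11}$. Call this invertible operator $g$.

Let $\Pi$ be the projection onto $\C^{2^j}$, and extend the $J_\nu$ by zero. By \eqref{M1}, the residues at $\pm\nu$ give
\[
(\Pi\mp J_\nu)g=g(\Pi\pm J_\nu).
\]
Thus $g$ commutes with $\Pi$ and anticommutes with every $J_\nu$. Its restriction to $\C^{2^j}$ is invertible and anticommutes with the product of the $J_\nu$, because their number is odd. This product is a nonzero scalar, so we have a contradiction.

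\emph{Unequal indices.} Let $n=n_+<n_-$. Take $T_1,T_2$ as above with indices $(n,n)$. Let $S$ be a simple maximal symmetric operator with indices $(0,n_--n)$; it is densely defined \cite[\S~104]{AG}. The operator $T_i\oplus S$ is simple, and its contractive Weyl function is $B_i$ followed by the inclusion $\C^n\to H_-$. Hence the normalized kernels \eqref{kernel} do not change, and Prop.~\ref{finite} gives (a) and (b).

If $T_1\oplus S$ and $T_2\oplus S$ were unitarily equivalent, Thm.~\ref{wang} would give $G_2=uG_1u^*$ on $\C_+\times\C_+$. By Lemma~\ref{global}, $T_1$ and $T_2$ would then be unitarily equivalent, which is false. Finally, if $n_-=\infty$, then $d(T_i\oplus S)=\infty$ for both $i$.
\end{proof}

\begin{corollary}
Let $2^j\leq n<2^{j+1}$. For $n_+=n\leq n_-$, the least $k$ for which the conclusion of Thm.~\ref{main} holds is $2j+3$ or $2j+4$. The least $k$ for which the conclusion of Thm.~\ref{half} holds is $j+2$ or $j+3$. If $n<2^{j+1/2}$, these numbers are exactly $2j+3$ and $j+2$. For deficiency indices $(\infty,\infty)$ no finite $k$ suffices, even when $\Lambda=\C_+$.
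\end{corollary}
\begin{proof}
Combine Thm.~\ref{sharp} with Thm.~\ref{main} and Thm.~\ref{half}.
\end{proof}

For open $\Lambda$ and operators without Lagrangian boundary values, these results place the least $k$ between $\lfloor\log_2n\rfloor+2$ and $\lfloor2\log_2n\rfloor+3$. Step 1 in the proof of Thm.~\ref{half} still provides two independent families of $k-1$ points, one on each branch of the Weyl curve. But points on different branches can no longer be interchanged, and Lemma~\ref{growth} depends on that symmetry. We end with the statement that we expect and have not been able to prove.

\textbf{Conjecture}. Two simple symmetric operators with the same finite deficiency indices, the smaller of which is $n$, are unitarily equivalent as soon as they are $(\lfloor\log_2n\rfloor+2)$-point congruent on $\C_+$.

By Thm.~\ref{half}, this is true for operators with Lagrangian boundary values whenever $2^j\leq n<2^{j+1/2}$ for some $j$. By Thm.~\ref{sharp}, no smaller number can work for any $n$.

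\begin{thebibliography}{99}
\bibitem{ASS} M. Agrawal, C. Saha and N. Saxena, \emph{Quasi-polynomial hitting-set for set-depth-$\Delta$ formulas}, Proc. 45th ACM STOC (2013), 321--330.
\bibitem{AG} N. I. Akhiezer and I. M. Glazman, \emph{Theory of Linear Operators in Hilbert Space}, Dover, New York.
\bibitem{BHS} J. Behrndt, S. Hassi and H. de Snoo, \emph{Boundary Value Problems, Weyl Functions, and Differential Operators}, Birkh\"auser, 2020.
\bibitem{Cal} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953), 1--23.
\bibitem{CD} M. J. Cowen and R. G. Douglas, \emph{Complex geometry and operator theory}, Acta Math. 141 (1978), 187--261.
\bibitem{DM} V. A. Derkach and M. M. Malamud, \emph{Generalized resolvents and the boundary value problems for Hermitian operators with gaps}, J. Funct. Anal. 95 (1991), 1--95.
\bibitem{DS} M. Domokos and E. Szab\'o, \emph{Helly dimension of algebraic groups}, J. London Math. Soc. 84 (2011), 19--34.
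\bibitem{FS} M. A. Forbes and A. Shpilka, \emph{Explicit Noether normalization for simultaneous conjugation via polynomial identity testing}, arXiv:1303.0084.
\bibitem{Gri} P. Griffiths, \emph{On Cartan's method of Lie groups and moving frames as applied to uniqueness and existence questions in differential geometry}, Duke Math. J. 41 (1974), 775--814.
\bibitem{KL} M. G. Krein and H. Langer, \emph{\"Uber die $Q$-Funktion eines $\pi$-hermiteschen Operators im Raume $\Pi_\kappa$}, Acta Sci. Math. (Szeged) 34 (1973), 191--230.
\bibitem{Lar} M. Larsen, \emph{On the conjugacy of element-conjugate homomorphisms}, Israel J. Math. 88 (1994), 253--277.
\bibitem{Liv} M. S. Liv\v{s}ic, \emph{On a class of linear operators in Hilbert space}, Mat. Sbornik 19(61) (1946), 239--262.
\bibitem{Nis} N. Nisan, \emph{Lower bounds for non-commutative computation}, Proc. 23rd ACM STOC (1991), 410--418.
\bibitem{Pro} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.
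\bibitem{Sat} I. Satake, \emph{Holomorphic imbeddings of symmetric domains into a Siegel space}, Amer. J. Math. 87 (1965), 425--461.
\bibitem{Wang} Y. Wang, \emph{Complex analysis of symmetric operators. I}, arXiv:2408.10968.
\bibitem{Wie} N. A. Wiegmann, \emph{Necessary and sufficient conditions for unitary similarity}, J. Austral. Math. Soc. 2 (1961), 122--126.
\end{thebibliography}

\end{document}
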